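\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Metric Distortion Bound\\ for Weighted Uncovered Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the metric distortion of deterministic social choice rules that see only pairwise vote counts. Munagala and Wang showed that the weighted uncovered set is never empty and that, at the golden-ratio threshold, each of its members has distortion at most $2+\sqrt5\approx4.236$. The existing proofs of this bound use a case analysis of the metric, flows in a dual linear program, or a reduction to biased metrics. We give a self-contained proof that is a single four-line computation, followed by an evaluation of one coefficient. It reweights the voters twice and uses the triangle inequality only in the form $|d(v,X)-d(B,X)|\le d(v,B)$.
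\end{abstract}

\section{Introduction}
A social choice rule turns the rankings submitted by voters into a winner. Rankings hide how strongly the voters feel, and \emph{distortion}~\cite{PR} measures the resulting loss. In the metric model of~\cite{ABEPS}, voters and candidates are points of an unknown metric space, and each voter prefers nearer candidates. The distortion of a rule is the largest factor by which the total distance to its winner can exceed the total distance to the best candidate.

The work of~\cite{ABEPS} gives a lower bound of $3$ for deterministic rules and an upper bound of $5$ for the Copeland rule. The work of~\cite{GKM} conjectured that $5$ is optimal among deterministic rules that use only the weighted tournament graph. Munagala and Wang~\cite{MW} refuted this with the rule \textsc{WeightedUncovered}, whose distortion is $2+\sqrt5$. Their winner $A$ reaches every candidate $B$ by a path of at most two edges, each supported by enough voters. The main difficulty is to compare the costs of $A$ and $B$ along such a path.

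\subsection{Our Results}
In Section~\ref{sec:main}, we reprove the main theorem of~\cite{MW} (Theorem~3.4 there) for the same rule, with the same constant, and under arbitrary tie-breaking. The proof quotes no earlier result.

Suppose the path is $A\to C\to B$. If only the supporters of the first edge counted, $A$ would cost no more than $C$. If only the supporters of the second edge counted, $C$ would cost no more than $B$. We therefore move the total voting weight to the first group, and then to the second. In each move the changes in weight sum to zero, so we may subtract any constant from the distances that they multiply. We replace $d(v,X)$ by $d(v,X)-d(B,X)$, which is at most $d(v,B)$ in absolute value. This bounds the cost of $A$ directly by the cost of $B$.

The argument never asks how $A$, $B$ and $C$ are placed in the metric space, and a one-edge path is just the instance $C=B$. Section~\ref{sec:paths}, which the main theorem does not need, applies the same computation to longer paths.

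\subsection{Related Work}
\paragraph{Earlier proofs of the bound.}
We know of three. The original proof~\cite{MW} handles one-edge and two-edge paths separately. For two edges, it splits on whether $d(C,B)\ge d(A,B)$, groups the voters by their rankings of the three candidates, and feeds the resulting estimates into a lemma of~\cite{ABEPS}.

The proof of Kempe~\cite{Kempe} is the closest to ours. It dualizes the linear program for distortion, shows that flows in a network of voter--candidate pairs give feasible dual solutions, constructs a flow, and bounds its cost at each voter. Our voter weights correspond to the amounts that his flow sends along preference edges, so the underlying certificate is his. Our contribution is to show that centering the distances at $B$ verifies it in one step. This removes the linear program, its dual, the network, the routing of flow between voters, and the accounting for that routing.

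The third proof~\cite[Appendix~C.1]{CRWW} first reduces to the biased metrics of~\cite{CR}, expresses the costs as integrals over distance thresholds, and then compares the integrals. That framework also describes candidates by their distances from the optimum. We use this idea, but need neither the reduction nor the integrals.

Nonemptiness of the weighted uncovered set is proved in~\cite{MW} by ruling out a cycle. We use Landau's classical argument that a vertex of maximum score in a tournament reaches all others in two steps~\cite{Landau}, and claim no novelty for this part.

\paragraph{Other deterministic rules.}
With full rankings, distortion $3$ is achievable~\cite{GHS}, even by a very simple rule~\cite{KK}. These rules need more than pairwise counts. For weighted tournament rules, the work of~\cite{CRTW} places the optimal distortion between $3.1128$ and $3.9312$, and the work of~\cite{LW} narrows the range to between $3.1828$ and $1+2\sqrt2$. Both upper bounds concern different rules, rest on the biased metric framework, and require longer existence proofs.

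\paragraph{Online voting.}
The theorem of~\cite{MW} gives distortion $2+\sqrt5$ when candidates arrive one at a time, full rankings are visible, and each newcomer may only replace the incumbent~\cite{FOS,GSS}. No deterministic rule does better in that model~\cite{FOS}.

\section{Preliminaries}
\subsection{Social Choice Rules}
We mostly keep the notation of~\cite{MW}. There is a finite nonempty set $\mathcal C$ of candidates and a set $\mathcal V$ of $m\ge1$ voters, each with a strict ranking of $\mathcal C$. A \emph{social choice rule} maps each profile of rankings to a candidate.

For candidates $X$ and $Y$, let $XY$ be the set of voters who rank $X$ at least as high as $Y$. Thus $XX=\mathcal V$, while $|XY|+|YX|=m$ for $X\ne Y$. The \emph{weighted tournament graph} gives the edge $X\to Y$ weight $|XY|/m$. A \emph{weighted tournament rule} depends on the profile only through this graph.

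\subsection{Metric Distortion}
A metric $d$ on $\mathcal C\cup\mathcal V$ is \emph{consistent} with the profile if $d(v,X)\le d(v,Y)$ whenever $v\in XY$. Distinct points may be at distance zero. The \emph{social cost} of $X$ is
\[
S(X,d)=\sum_{v\in\mathcal V}d(v,X).
\]
A rule has \emph{distortion} at most $\rho$ if, on every profile, its winner $A$ satisfies $S(A,d)\le\rho\,S(B,d)$ for every candidate $B$ and every consistent metric $d$.

\section{The Weighted-Uncovered-Set Rule}
\label{sec:main}
We first define the set and show that it is nonempty (Lemma~\ref{lem:nonempty}). We then state the distortion bound (Theorem~\ref{thm:main}) and prove it in Section~\ref{sec:proof}.

\begin{definition}[\cite{MW}]
\label{def:wus}
For $\lambda\in[\frac12,1)$, a candidate $A$ belongs to the \emph{$\lambda$-weighted uncovered set} if for every candidate $B$ there is a candidate $C$ with
\begin{equation}
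\label{eq:path}
|AC|\ge(1-\lambda)m\qquad\text{and}\qquad|CB|\ge\lambda m.
\end{equation}
\end{definition}

In~\cite{MW}, $C$ must differ from $A$ and $B$, and $|AB|\ge(1-\lambda)m$ is listed as a separate alternative. The two definitions agree: that alternative is \eqref{eq:path} with $C=B$, and it is implied by \eqref{eq:path} with $C=A$.

\begin{lemma}
\label{lem:nonempty}
Every profile has a candidate in the $\lambda$-weighted uncovered set.
\end{lemma}
\begin{proof}
Let $N(X)=\{Y\in\mathcal C:|XY|\ge(1-\lambda)m\}$, and choose $A$ to maximize $|N(A)|$. Fix $B$. If $B\in N(A)$, take $C=B$. Otherwise $B\in N(B)\setminus N(A)$, so by maximality there is some $C\in N(A)\setminus N(B)$. Then $|AC|\ge(1-\lambda)m$ and $|CB|=m-|BC|>\lambda m$.
\end{proof}

Let $\varphi=\frac{\sqrt5-1}{2}$. The weighted tournament rule \textsc{WeightedUncovered} returns the alphabetically first member of the $\varphi$-weighted uncovered set. It is well defined by Lemma~\ref{lem:nonempty}.

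\begin{theorem}[\cite{MW}]
\label{thm:main}
Every rule that selects from the $\varphi$-weighted uncovered set, and in particular \textsc{WeightedUncovered}, has distortion at most $2+\sqrt5$.
\end{theorem}

\subsection{Main Theorem: Reweighting the Voters}
\label{sec:proof}
\begin{lemma}
\label{lem:main}
Let $\lambda\in[\frac12,1)$, and let $A,B,C$ be candidates, not necessarily distinct, that satisfy \eqref{eq:path}. For every consistent metric $d$,
\[
S(A,d)\le\max\Big\{1+\frac2\lambda,\ \frac{2}{1-\lambda}-1\Big\}\cdot S(B,d).
\]
\end{lemma}
\begin{proof}
Spread a total weight of $m$ evenly over the supporters of each edge:
\[
\alpha_v=\frac{m}{|AC|}\,\mathbf 1[v\in AC],\qquad
\beta_v=\frac{m}{|CB|}\,\mathbf 1[v\in CB].
\]
Then
\begin{align*}
S(A,d)
&\le\sum_v\Big[d(v,A)+\alpha_v\big(d(v,C)-d(v,A)\big)+\beta_v\big(d(v,B)-d(v,C)\big)\Big]\\
&=\sum_v\Big[(1-\alpha_v)\,d(v,A)+(\alpha_v-\beta_v)\,d(v,C)+\beta_v\,d(v,B)\Big]\\
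&=\sum_v\Big[(1-\alpha_v)\big(d(v,A)-d(B,A)\big)+(\alpha_v-\beta_v)\big(d(v,C)-d(B,C)\big)+\beta_v\,d(v,B)\Big]\\
&\le\sum_v\big(|1-\alpha_v|+|\alpha_v-\beta_v|+\beta_v\big)\,d(v,B).
\end{align*}
The first line adds terms that are nonnegative by consistency, and the second regroups them. The third holds because $\sum_v(1-\alpha_v)=\sum_v(\alpha_v-\beta_v)=0$. The fourth is the triangle inequality $|d(v,X)-d(B,X)|\le d(v,B)$.

By \eqref{eq:path}, $\alpha_v\le\frac1{1-\lambda}$ and $\beta_v\le\frac1\lambda\le\frac1{1-\lambda}$. If $\alpha_v=0$, the coefficient of $d(v,B)$ in the last line is $1+2\beta_v\le1+\frac2\lambda$. Otherwise $\alpha_v\ge1$, and the coefficient is $2\max\{\alpha_v,\beta_v\}-1\le\frac2{1-\lambda}-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be the winner and $B$ any candidate. Apply Lemma~\ref{lem:main} with $\lambda=\varphi$ and the candidate $C$ given by Definition~\ref{def:wus}. Since $\frac2\varphi=1+\sqrt5$ and $\frac2{1-\varphi}=3+\sqrt5$, both entries of the maximum equal $2+\sqrt5$.
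\end{proof}

\subsection{Longer Paths}
\label{sec:paths}
Kempe's flow method also covers paths with more than two edges. The computation above extends to these as well, and we illustrate this with his bound for a common threshold.

\begin{proposition}[\cite{Kempe}]
Let $k\ge1$ and $p\in(0,1]$, and suppose $|X_{i-1}X_i|\ge pm$ for $i=1,\dots,k$. For every consistent metric $d$, we have $S(X_0,d)\le\rho\,S(X_k,d)$, where $\rho=\frac kp+1$ for even $k$ and $\rho=\frac{k+1}p-1$ for odd $k$.
\end{proposition}
\begin{proof}
Set $\alpha_{v,0}=1$, $\alpha_{v,k+1}=0$, and $\alpha_{v,i}=\frac{m}{|X_{i-1}X_i|}\mathbf 1[v\in X_{i-1}X_i]$ for $1\le i\le k$. Adding the nonnegative terms $\alpha_{v,i}\big(d(v,X_i)-d(v,X_{i-1})\big)$ gives
\[
S(X_0,d)\le\sum_v\sum_{i=0}^k(\alpha_{v,i}-\alpha_{v,i+1})\,d(v,X_i)
\le\sum_v\Big(\sum_{i=0}^k|\alpha_{v,i}-\alpha_{v,i+1}|\Big)\,d(v,X_k).
\]
In the second step, for each $i<k$ the coefficients sum to zero over $v$, so we subtract $d(X_k,X_i)$ from $d(v,X_i)$ and use the triangle inequality.

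The sum in parentheses is the length of a walk from $1$ to $0$ that takes $k+1$ steps inside $[0,\frac1p]$. Apart from the points where it stops, the walk crosses each level in $(0,1)$ an odd number of times and each level in $(1,\frac1p)$ an even number of times, in both cases at most $k+1$. Its length is therefore at most $(k+1)+k(\frac1p-1)$ for even $k$, and at most $k+(k+1)(\frac1p-1)$ for odd $k$. In each case this equals $\rho$.
\end{proof}

\section{Conclusions and Future Directions}
We derived the distortion bound of $2+\sqrt5$ for \textsc{WeightedUncovered} by reweighting the voters along a path and centering all distances at its endpoint. The constant is tight for this rule~\cite{MW}, and the better weighted tournament rules of~\cite{CRTW,LW} combine comparisons from more than one path. This suggests the following question:
\begin{center}
Can reweighting give an equally short analysis of a weighted tournament rule\\ with distortion below $4$?
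\end{center}

\end{document}
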